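\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\fh{\mathfrak{h}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\pj{\mathrm{proj}}
\newcommand\md{\textup{-mod}}
\newcommand\pmd{\textup{-pmod}}
\newcommand\ts{\textstyle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

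\title{Categorification of Heisenberg doubles by idempotent truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Savage and Yacobi proved that induction and restriction functors for a strong dualizing tower of algebras categorify the Fock space of the associated Heisenberg double.  We give an elementary proof of their theorem.  Each restriction functor is a direct sum of functors of multiplication by an idempotent.  Composing two of these amounts to multiplying the idempotents, and the Heisenberg relation is the Mackey isomorphism multiplied by an idempotent.  No adjunction between induction and restriction enters the construction of these isomorphisms.  As a consequence, the hypothesis of conjugate adjointness can be dropped from the categorification.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

%
\section{Introduction}
%

By work of Geissinger and Zelevinsky (see \cite{Gei77,Zel81}), induction and restriction turn the Grothendieck groups of the symmetric groups into the Hopf algebra of symmetric functions.  The multiplication operators on this algebra and their adjoints give the Fock space representation of the Heisenberg algebra.  Khovanov lifted the relations among these operators to isomorphisms of functors in \cite{Kho14}, having earlier done the same for the Weyl algebra, using nilcoxeter algebras, in \cite{Kho01}.

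Savage and Yacobi unified these isomorphisms in the setting of a \emph{tower of algebras} $A = \bigoplus_n A_n$.  They attach a functor $\Ind_M$ to each module $M$ and a functor $\Res_P$ to each projective module $P$.  Their main theorem, \cite[Th.~3.18]{SY15}, computes the composites $\Ind_M \circ \Ind_N$, $\Res_P \circ \Res_Q$ and $\Res_P \circ \Ind_M$ under two hypotheses: a Mackey isomorphism, and a twisted adjunction between restriction and induction called \emph{conjugate adjointness}.  When the Grothendieck groups of $A$ are dual Hopf algebras, the result is a categorification of the Fock space of their Heisenberg double.

The proof in \cite{SY15} works with $\Hom$ spaces throughout.  The second composite is computed by tensor--Hom adjunction and Frobenius reciprocity.  For the third, the induction in the Mackey formula is factored into two stages, $\Hom$ is moved past the outer stage, and conjugate adjointness is applied to the inner one.  The passage to Grothendieck groups then draws on several further results (\cite[Th.~2.11, Lem.~3.10 and~3.11, Prop.~3.7, 3.12 and~3.17]{SY15}).

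The goal of this note is to replace those arguments by one observation.  We may assume that $P = A_p e$ for an idempotent $e$, and then $\Res_P$ is just multiplication by $e$, a functor we call $\partial_e$.  Writing $*$ both for the external product of $A$ and for the induction product of modules, we have
\[ \ts
  \partial_e \partial_f = \partial_{e * f}
  \qquad \text{and} \qquad
  \partial_e (M * L) \cong \bigoplus_i \partial_{f_i} M * \partial_{g_i} L.
\]
The first formula is an equality of subspaces.  The second (Proposition~\ref{prop:Leibniz}) is the Mackey isomorphism multiplied by $e$, the idempotents $f_i, g_i$ being read off from the \emph{right} module $eA_p$.  Exactness, preservation of projectives and the action on Grothendieck groups are immediate from the same description.  Conjugate adjointness is needed only to give a name to the list of idempotents $f_i, g_i$.  We thus obtain the full theorem of Savage and Yacobi, and also its categorification statement without that hypothesis (Theorem~\ref{theo:main}).  Beyond the definitions, the proof uses only textbook facts on finite dimensional algebras, recalled in Section~\ref{subsec:idempotents}.

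Several ingredients have precedents.  The decomposition of the right module $eA_p$ was used by Bergeron and Li, in the proof of \cite[Prop.~3.3]{BL09}, to compare dimensions and so prove that the two Grothendieck groups are dual.  Our contribution is to insert it into the Mackey isomorphism.  Functors cut out of iterated restriction by symmetrizing idempotents appear in \cite{Kho14}.  For semisimple self-adjoint Hopf categories, A.~Gal and E.~Gal derived the Heisenberg relation by a different method, using mates and the Beck--Chevalley condition (see \cite{GG14} and \cite[Th.~1]{Gal16}).  Their formula already shows that $P$ should enter through the left adjoint of induction, as it does in \eqref{eq:represent} below.  Rosso and Savage extended the theorem of \cite{SY15} to graded superalgebras, keeping a form of conjugate adjointness as a hypothesis (see \cite[Th.~5.7]{RS15}).  We do not treat that extension.

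\subsection*{Notation}

Throughout, $\F$ is an arbitrary field and $\N = \{0,1,2,\dotsc\}$.  Algebras are associative and unital.  Modules over finite dimensional algebras are finitely generated, and are left modules unless we say otherwise.  Unadorned tensor products are over $\F$, except for those of Hopf algebras and Grothendieck groups, which are over $\Z$.

%
\section{The Heisenberg double} \label{sec:double}
%

In this section we recall the algebra and the representation to be categorified.  Let $H^+$ and $H^-$ be graded connected Hopf algebras over $\Z$, free of finite rank in each degree, that are dual under a perfect Hopf pairing $\langle \cdot, \cdot \rangle \colon H^- \times H^+ \to \Z$.  For $x \in H^-$, write $\Delta(x) = \sum_{(x)} x_{(1)} \otimes x_{(2)}$, and define $x^* \in \End H^+$ by
\begin{equation} \label{eq:adjoint}
  \langle y, x^*(a) \rangle = \langle yx, a \rangle, \qquad y \in H^-,\ a \in H^+.
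\end{equation}

\begin{defin}[Heisenberg double and Fock space, {\cite{STS94}, \cite[\S2]{SY15}}]
  The \emph{Heisenberg double} $\fh(H^+,H^-)$ is the ring with underlying group $H^+ \otimes H^-$ in which $H^+$ and $H^-$ are subrings, $ax = a \otimes x$, and
  \begin{equation} \label{eq:Heisenberg} \ts
    xa = \sum_{(x)} x_{(1)}^*(a)\, x_{(2)}, \qquad x \in H^-,\ a \in H^+.
  \end{equation}
  Its (lowest weight) \emph{Fock space} is $H^+$, on which $a \in H^+$ acts by left multiplication and $x \in H^-$ acts by $x^*$.
\end{defin}

Relation \eqref{eq:Heisenberg} rewrites any word as a sum of terms $ax$.  So the products in $H^+$ and $H^-$, together with \eqref{eq:Heisenberg}, are defining relations.  The same is true of the subring $X^+ \otimes H^-$, acting on $X^+$, for any graded subring $X^+ \subseteq H^+$ stable under all the $x^*$.

%
\section{Towers of algebras and categorification of Fock space}
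%

In this section we set out the definitions from \cite[\S3]{SY15}, prove the Leibniz rule, and deduce the categorification theorem.

\subsection{Projective modules and idempotents} \label{subsec:idempotents}

Let $B$ be a finite dimensional $\F$-algebra.  We write $B\md$ and $B\pmd$ for its categories of modules and projective modules, and $G_0(B)$ and $K_0(B)$ for their Grothendieck groups.  These are paired by $\langle [P],[V] \rangle = \dim \Hom_B(P,V)$.  For an idempotent $e \in B$, the maps $\varphi \mapsto \varphi(e)$ and $eb \otimes v \mapsto ebv$ give isomorphisms
\begin{equation} \label{eq:basic}
  \Hom_B(Be,V) \cong eV \cong eB \otimes_B V.
\end{equation}
They are natural in $V$, and hence respect any action on $V$ that commutes with $B$.

We use the following standard facts (see \cite[Ch.~I and~II]{ARS95}).  By the Krull--Schmidt Theorem, a module is a direct sum of indecomposables, uniquely up to order and isomorphism.  In particular, a projective module is determined by its class in $K_0(B)$, and is a direct sum of modules $Be$ with $e$ a primitive idempotent.  An idempotent $e$ is primitive if and only if $eBe$ is local.  In that case $Be$ has a unique simple quotient $V$, and the residue division algebra of $eBe$ is $\End_B(V)^{\mathrm{op}}$.  The same facts hold for right modules.

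\subsection{Towers of algebras}

\begin{defin}[Tower of algebras]
  A \emph{tower of algebras} is a graded $\F$-algebra $A = \bigoplus_{n \in \N} A_n$, whose product we denote by $*$, with the following properties.
  \begin{itemize}
    \item[(TA1)] Each $A_n$ has its own structure of finite dimensional algebra, with unit $1_n$, and $A_0 = \F$.
    \item[(TA2)] Each map $* \colon A_m \otimes A_n \to A_{m+n}$ is a unital algebra homomorphism.
    \item[(TA3)] Through this map, $A_{m+n}$ is projective as a left and as a right $(A_m \otimes A_n)$-module.
    \item[(TA4)] The pairing of $K_0(A_n)$ with $G_0(A_n)$ is perfect for each $n$.
  \end{itemize}
\end{defin}

Fix a tower $A$.  The following standard lemma gives the identification $K_0(A_s \otimes A_t) = K_0(A_s) \otimes K_0(A_t)$ that is implicit in the definition of the coproduct below.

\begin{lem} \label{lem:outer}
  Every projective left (resp.\ right) $(A_s \otimes A_t)$-module is a direct sum of modules $A_s f \otimes A_t g$ (resp.\ $fA_s \otimes gA_t$), where $f \in A_s$ and $g \in A_t$ are idempotents.
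\end{lem}

\begin{proof}
  In the bases of indecomposable projectives and simple modules $V$, the pairing in (TA4) is diagonal with entries $\dim \End_{A_n}(V)$, so these entries equal $1$.  Thus, for primitive $f$ and $g$, the algebras $fA_sf$ and $gA_tg$ each have a nilpotent ideal of codimension one.  Then so does their tensor product, and hence $f \otimes g$ is primitive.  Since $1_s \otimes 1_t$ is an orthogonal sum of such idempotents, the Krull--Schmidt Theorem gives the result.
\end{proof}

Put $A\md = \bigoplus_n A_n\md$ and $A\pmd = \bigoplus_n A_n\pmd$, with Grothendieck groups $\cG(A)$ and $\cK(A)$.  Induction and restriction along the maps in (TA2) give functors
\[ \ts
  \nabla \colon \bigoplus_{m,n} (A_m \otimes A_n)\md \to A\md, \qquad
  \Delta \colon A\md \to \bigoplus_{m,n} (A_m \otimes A_n)\md,
\]
where $\Delta N = \bigoplus_{s+t=n} \Res^{A_n}_{A_s \otimes A_t} N$ for $N \in A_n\md$.  By (TA3), they are exact and preserve projectives, so they define products and coproducts on $\cG(A)$ and $\cK(A)$.  We abbreviate $\nabla(M \otimes N)$ to $M * N$.  For idempotents $e \in A_p$ and $f \in A_q$, we have
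\begin{equation} \label{eq:proj-product}
  A_p e * A_q f = A_{p+q} \otimes_{A_p \otimes A_q} (A_p \otimes A_q)(e \otimes f) \cong A_{p+q}(e * f).
\end{equation}

\begin{defin}[Mackey, strong and dualizing towers]
  We call $A$ a \emph{Mackey tower} if there is an isomorphism of functors $\Delta \nabla \cong \nabla^{\otimes 2} S_{23} \Delta^{\otimes 2}$, where $S_{23}$ swaps the middle two of four tensor factors.  A Mackey tower is \emph{strong} if it also satisfies \emph{conjugate adjointness}: $\Psi^{\otimes 2} \Delta \Psi^{-1}$ is left adjoint to $\nabla$, where $\Psi$ twists modules by some automorphisms of the algebras $A_n$.  A tower is \emph{dualizing} if $\cG(A)$ and $\cK(A)$ are dual Hopf algebras under $\langle \cdot, \cdot \rangle$.
\end{defin}

Let us write out the Mackey isomorphism.  Suppose $M \in A_m\md$, $L \in A_\ell\md$ and $k + p = m + \ell$.  For $s + t = p$ with $s \le m$ and $t \le \ell$, the algebras
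\[
  B_{s,t} = A_{m-s} \otimes A_{\ell-t} \qquad \text{and} \qquad C_{s,t} = A_s \otimes A_t
\]
have commuting actions on $M \otimes L$, obtained by restricting $M$ to $A_{m-s} \otimes A_s$ and $L$ to $A_{\ell-t} \otimes A_t$.  The Mackey isomorphism gives an isomorphism of $(A_k \otimes A_p)$-modules
\begin{equation} \label{eq:Mackey}
  M * L \cong \bigoplus_{s,t} A_k \otimes_{B_{s,t}} \bigl( A_p \otimes_{C_{s,t}} (M \otimes L) \bigr),
\end{equation}
natural in $M$ and $L$, where the sum is over the pairs $(s,t)$ just described.

\begin{defin}[$\Ind_M$ and $\Res_P$]
  For $M \in A_m\md$, $L \in A_\ell\md$, $P \in A_p\pmd$ and $R \in C_{s,t}\pmd$, set
  \[
    \Ind_M L = M * L, \qquad \Res_P L = \Hom_{A_p}(P,L), \qquad \Res_R (M \otimes L) = \Hom_{C_{s,t}}(R, M \otimes L).
  \]
  In the second formula $L$ is restricted to $A_{\ell-p} \otimes A_p$, and the result is an $A_{\ell-p}$-module.  In the third, the result is a $B_{s,t}$-module.  A module over an algebra with a negative index is understood to be zero.  All three definitions are extended to direct sums by additivity.
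\end{defin}

\subsection{The Leibniz rule}

For an idempotent $e \in A_p$ and $L \in A_\ell\md$, define
\[
  \partial_e L = (1_{\ell-p} * e) L \in A_{\ell-p}\md,
\]
where $a \in A_{\ell-p}$ acts as $a * 1_p$.  By \eqref{eq:basic}, we have natural isomorphisms
\begin{equation} \label{eq:Res-is-truncation}
  \Res_{A_p e} L \cong \partial_e L, \qquad
  \Res_{A_s f \otimes A_t g}(M \otimes L) \cong \partial_f M \otimes \partial_g L.
\end{equation}

For $s + t = p$, the right $C_{s,t}$-module $eA_p$ is a summand of $A_p$, so it is projective by (TA3).  Using Lemma~\ref{lem:outer}, choose idempotents $f_i \in A_s$ and $g_i \in A_t$, indexed by a finite set $I_{s,t}$, such that
\begin{equation} \label{eq:decomposition} \ts
  eA_p \cong \bigoplus_{i \in I_{s,t}} f_i A_s \otimes g_i A_t \qquad \text{as right $C_{s,t}$-modules}.
\end{equation}
By \eqref{eq:basic}, this gives an isomorphism
\begin{equation} \label{eq:key} \ts
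  eA_p \otimes_{C_{s,t}} V \cong \bigoplus_{i \in I_{s,t}} (f_i \otimes g_i) V,
\end{equation}
natural in $V \in C_{s,t}\md$.  Let $I$ be the disjoint union of the sets $I_{s,t}$, $s + t = p$.

\begin{prop}[Leibniz rule] \label{prop:Leibniz}
  If $A$ is a Mackey tower, then, naturally in $M$ and $L$,
  \[ \ts
    \partial_e (M * L) \cong \bigoplus_{i \in I} \partial_{f_i} M * \partial_{g_i} L.
  \]
\end{prop}

\begin{proof}
  If $p > m + \ell$, both sides are zero.  Otherwise, multiply \eqref{eq:Mackey} by $1_k \otimes e$ and apply \eqref{eq:key} to $V = M \otimes L$:
  \[
    \partial_e (M * L)
    \cong \bigoplus_{s,t} A_k \otimes_{B_{s,t}} \bigl( eA_p \otimes_{C_{s,t}} (M \otimes L) \bigr)
    \cong \bigoplus_{s,t} \bigoplus_{i \in I_{s,t}} A_k \otimes_{B_{s,t}} ( \partial_{f_i} M \otimes \partial_{g_i} L ).
  \]
  The summand indexed by $i$ is $\partial_{f_i} M * \partial_{g_i} L$ by definition.  The indices with $s > m$ or $t > \ell$, which are absent here, contribute zero to the sum over $I$.
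\end{proof}

\subsection{Categorification of Fock space}

For a dualizing tower, let $\fh(A) = \fh(\cG(A),\cK(A))$.  Let $\cG_\pj(A) \subseteq \cG(A)$ be the span of the classes of projective modules, and let $\fh_\pj(A)$ be the subring of $\fh(A)$ generated by $\cG_\pj(A)$ and $\cK(A)$.

\begin{theo} \label{theo:main}
  Let $A$ be a Mackey tower, $M,N \in A\md$ and $P,Q \in A\pmd$.
  \begin{enumerate}
    \item \label{item:products} There are isomorphisms of functors
      \begin{gather}
        \Ind_M \circ \Ind_N \cong \Ind_{\nabla(M \otimes N)}, \label{eq:ind} \\
        \Res_P \circ \Res_Q \cong \Res_{\nabla(P \otimes Q)}. \label{eq:res}
      \end{gather}
    \item \label{item:cross} There is an isomorphism of functors
      \begin{equation} \label{eq:cross}
        \Res_P \circ \Ind_M \cong \nabla \Res_{P'}(M \otimes -),
      \end{equation}
      where $P' \cong \Psi^{\otimes 2} \Delta \Psi^{-1}(P)$ if $A$ is strong, and $P' \cong \Delta(P)$ if $A$ is dualizing.
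    \item \label{item:Fock} If $A$ is dualizing, these isomorphisms categorify the Fock spaces $\cG(A)$ of $\fh(A)$ and $\cG_\pj(A)$ of $\fh_\pj(A)$.
  \end{enumerate}
\end{theo}

As in \cite{SY15}, part~\eqref{item:Fock} means the following.  The functors $\Ind_M$ and $\Res_P$ are exact and induce the actions of $[M] \in \cG(A)$ and $[P] \in \cK(A)$ on Fock space, and \eqref{eq:ind}--\eqref{eq:cross} lift the defining relations of $\fh(A)$.  For projective $M$, the functors preserve $A\pmd$, and their restrictions do the same for $\fh_\pj(A)$ acting on $\cG_\pj(A)$.  For strong towers, Theorem~\ref{theo:main} is \cite[Th.~3.18]{SY15}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  By additivity, we may assume that $M \in A_m\md$, $N \in A_n\md$, $P = A_p e$ and $Q = A_q f$, with $e$ and $f$ idempotents.  We identify $\Res_P$ with $\partial_e$, and $\Res_Q$ with $\partial_f$, by \eqref{eq:Res-is-truncation}.  Let $L \in A_\ell\md$.

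  \smallskip
  \eqref{item:products} Both $M * (N * L)$ and $(M * N) * L$ are naturally the module induced from $M \otimes N \otimes L$ along $A_m \otimes A_n \otimes A_\ell \to A_{m+n+\ell}$.  This is \eqref{eq:ind}.  Next, by (TA2),
  \[
    \partial_e \partial_f L = (1_{\ell-p-q} * e * 1_q)(1_{\ell-p-q} * 1_p * f) L = \partial_{e * f} L.
  \]
  In view of \eqref{eq:proj-product}, this is \eqref{eq:res}.

  \smallskip
  \eqref{item:cross} Let $P' = \bigoplus_{s+t=p} \bigoplus_{i \in I_{s,t}} A_s f_i \otimes A_t g_i$.  By \eqref{eq:Res-is-truncation}, the Leibniz rule is then exactly \eqref{eq:cross}.  To identify $P'$, rewrite the two sides of \eqref{eq:key} using \eqref{eq:basic}.  This gives
  \begin{equation} \label{eq:represent}
    \Hom(P, \nabla V) \cong \Hom(P', V),
  \end{equation}
  naturally in $V \in \bigoplus_{s,t} C_{s,t}\md$.  If $A$ is strong, then $\Psi^{\otimes 2} \Delta \Psi^{-1}(P)$ represents the same functor of $V$, so it is isomorphic to $P'$.  If $A$ is dualizing, taking dimensions in \eqref{eq:represent} gives
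  \[
    \langle [P'], a \otimes b \rangle = \langle [P], ab \rangle = \langle \Delta[P], a \otimes b \rangle, \qquad a,b \in \cG(A).
  \]
  Hence $[P'] = \Delta[P]$ by (TA4), and so the projective modules $P'$ and $\Delta(P)$ are isomorphic.

  \smallskip
  \eqref{item:Fock} The functor $\Ind_M$ is exact by (TA3), and it induces left multiplication by $[M]$ by the definition of the product.  The functor $\partial_e$ is exact since it is multiplication by an idempotent.  It induces $[P]^*$ by \eqref{eq:adjoint} and (TA4), since, for $q = \ell - p$ and every idempotent $f \in A_q$,
  \[
    \langle [A_q f], [\partial_e L] \rangle = \dim (f * e) L = \langle [A_q f][P], [L] \rangle.
  \]
  So \eqref{eq:ind} and \eqref{eq:res} lift the products in $\cG(A)$ and $\cK(A)$.  The isomorphism \eqref{eq:cross} reads
  \[ \ts
    \partial_e \circ \Ind_M \cong \bigoplus_{i \in I} \Ind_{\partial_{f_i} M} \circ\, \partial_{g_i}.
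  \]
  As $[P'] = \Delta[P]$, this lifts \eqref{eq:Heisenberg}, term by term, for $x = [P]$ and $a = [M]$.

  Finally, suppose $M$ and $L$ are projective.  Then $M * L$ is projective by \eqref{eq:proj-product}.  By (TA3), $L$ is projective over $A_{\ell-p} \otimes A_p$, hence over $A_{\ell-p}$, and therefore so is its direct summand $\partial_e L$.  Thus $\cG_\pj(A)$ is a graded subring stable under $\cK(A)$, so that $\fh_\pj(A) = \cG_\pj(A) \otimes \cK(A)$ has the defining relations described in Section~\ref{sec:double}.  The functors and isomorphisms above restrict to $A\pmd$ and lift these relations.
\end{proof}

\begin{rem}
  Our isomorphism \eqref{eq:cross} depends on the choices made in \eqref{eq:decomposition}.  As in \cite{SY15}, the theorem concerns the existence of isomorphisms of functors, and no coherence among them is asserted.  Part~\eqref{item:Fock} shows that conjugate adjointness need not be checked in order to obtain a categorification.  We do not know whether there is a dualizing Mackey tower for which it fails.
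\end{rem}

%
\section{Nilcoxeter algebras and symmetric groups}
%

In this section we illustrate how \eqref{eq:decomposition} produces explicit relations.  We take $\F = \C$.  Both towers below are Mackey towers (see \cite[Prop.~4.3]{SY15}).

\subsection{Nilcoxeter algebras}

Let $A_n$ be the nilcoxeter algebra of $S_n$.  Put $\partial = \partial_{1_1}$, so that $\partial^p = \partial_{1_p}$.  Since $A_p$ is a free right $(A_s \otimes A_t)$-module of rank $\binom{p}{s}$, Proposition~\ref{prop:Leibniz} with $e = 1_p$ is the Leibniz rule of calculus:
\[ \ts
  \partial^p (M * L) \cong \bigoplus_{s+t=p} (\partial^s M * \partial^t L)^{\oplus \binom{p}{s}}.
\]
For $p = 1$ and $M = A_1$ we get $\partial \circ \Ind_{A_1} \cong (\Ind_{A_1} \circ\, \partial) \oplus \mathrm{Id}$, the categorified Weyl relation of \cite{Kho01}.

\subsection{Symmetric groups}

Let $A_n = \C[S_n]$ and $e_p = \frac{1}{p!} \sum_{w \in S_p} w$.  Then $e_p A_p$ is the trivial right module, so \eqref{eq:decomposition} has the single term $e_s A_s \otimes e_t A_t$.  Let $E_k$ be the sign representation of $S_k$, with $k \ge 1$.  Then $\partial_{e_s} E_k$ is $E_{k-s}$ for $s \le 1$ and zero for $s \ge 2$.  Hence, for $p \ge 1$,
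\[
  \partial_{e_p} \circ \Ind_{E_k} \cong (\Ind_{E_k} \circ\, \partial_{e_p}) \oplus (\Ind_{E_{k-1}} \circ\, \partial_{e_{p-1}}),
\]
which is the categorified Heisenberg relation of \cite{Kho14}.

\end{document}
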